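\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\dya}[1]{|#1\rangle\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Optimal Decay Law for SL-Invariant Multipartite Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

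\begin{abstract}
We determine how much SL-invariant entanglement can remain at the output of a multipartite channel. Gheorghiu and Gour computed the outcome-averaged entanglement after a separable operation and deduced an upper bound for the output state. We show that this bound is not tight, and we find the optimal one for every channel, allowing the input to be entangled with noiseless spectator parties. We evaluate it in closed form for a class of independent qubit noise that includes depolarizing and thermal channels. For $n$ qubits depolarized at rate $t/n$ it tends to $e^{-t}\max(0,1-\sinh t)$, and Haar-random states attain this limit without spectators. We also classify, in every dimension, the channels whose tensor powers eventually annihilate all SL-invariant entanglement.
\end{abstract}

\maketitle

\textit{Introduction.}
Many quantum protocols rely on entanglement shared among a large number of parties. A standard way to quantify it is by measures invariant under local operations of determinant one. This SL-invariant family contains the concurrence, the square root of the 3-tangle, and their many-party relatives. In practice every party is exposed to noise, so one would like to know how much of this entanglement a given channel can leave behind.

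When the noise acts on one party the answer is known. Konrad \emph{et al.}~\cite{Konrad}, Tiersch \emph{et al.}~\cite{Tiersch} and Gour~\cite{Gour} showed that the entanglement of a pure input is multiplied by a number that depends on the channel alone. Gheorghiu and Gour~\cite{GG} treated separable operations on all parties. Their law is exact for the entanglement \emph{averaged over recorded outcomes}. For the output state itself it gives an upper bound, the entanglement resilience factor (ERF). For independent channels the ERF was in turn only bounded, by the product of the one-party factors. Later work addressed the uniqueness of product Kraus representations~\cite{Cohen}, low-rank outputs of few qubits~\cite{Siomau}, and the destruction of other forms of multipartite entanglement~\cite{FMZ,CPV}; see \cite{Aolita} for a review. To our knowledge the optimal bound for many-sided noise has remained unknown.

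In this article we find it (Theorem~\ref{thm1}). Even for independent noise, one has to use Kraus operators that are not products. For $n$ qubits that each suffer a uniformly random error $X$, $Y$ or $Z$ with total probability $p\leqslant1/2$, the explicit bound of \cite{Gour,GG} is $(1-2p)^n$. The optimal one is (Theorem~\ref{thm2})
\begin{equation}\label{dep}
\Big[(1-p)^n-\frac{1-(1-2p)^n}{2}\Big]_+ ,
\end{equation}
where $[x]_+=\max(x,0)$. This is the probability of no error minus the probability of an odd number of errors. Thus every measure of every state is exactly zero beyond $p\sim\ln(1+\sqrt2)/n$, and almost all states survive up to that point (Theorem~\ref{thm3}). Theorem~\ref{thm4} identifies all channels that escape such a collapse.

\textit{Entanglement evolution.}
The noise acts on $\HC=\bigotimes_{i=1}^n\CC^{d_i}$, with $d_i\geqslant2$ and $D=\prod_id_i$. Let $G=\bigotimes_iSL(d_i,\CC)$. The input may involve finitely many further parties, called \emph{spectators}, on which operators and channels act as the identity. The one-sided setting is the case $n=1$. We write $\tilde G$ for the local SL group of all parties, spectators included.

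\begin{definition}\label{dfn1}
An SL-invariant measure is a nonzero function $E\geqslant0$ on vectors, bounded on unit vectors, with $E(cg\phi)=|c|^2E(\phi)$ for $c\in\CC$ and $g\in\tilde G$. For a positive operator, $E(\rho)$ is the infimum of $\sum_kE(\phi_k)$ over all decompositions $\rho=\sum_k\dya{\phi_k}$.
\end{definition}

This is the definition of \cite{Gour,GG} with boundedness added, which holds for all continuous measures and so for all polynomial ones. An important example is the normal-form measure of Verstraete, Dehaene and De~Moor~\cite{VDM},
\[
N(\phi)=\inf_{g\in\tilde G}\|g\phi\|^2 .
\]
Put $\Delta(K)=|\det K|^{2/D}$. The main theorem of \cite{GG} is obtained by summing the identity
\begin{equation}\label{law}
E(K\rho K^\dagger)=\Delta(K)E(\rho),
\end{equation}
proved there for product operators $K$. It gives $E(\Lambda(\rho))\leqslant\FC(\Lambda)E(\rho)$, where the ERF $\FC(\Lambda)$ is the minimum of $\sum_m\Delta(K_m)$ over product Kraus representations of $\Lambda$.

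\begin{definition}\label{dfn2}
An operator $K$ on $\HC$ is \emph{null} if $\inf_{g\in G}\|gK\|=0$. It is \emph{admissible} if it is null or a product. For a completely positive (CP) map $\Lambda$ let
\[
\RC(\Lambda)=\inf\sum_m\Delta(K_m),
\]
over all Kraus representations by admissible operators, with $\RC(\Lambda)=\infty$ if there is none.
\end{definition}

Clearly $\RC\leqslant\FC$. Null operators also satisfy \eqref{law}, both sides being zero, because $\det K=\det(gK)$ and $E(K\phi)=E(gK\phi)\leqslant\mathrm{const}\cdot\|gK\phi\|^2$.

We use two classical theorems \cite{KN,Wallach}. A \emph{local field} is a sum $H=\sum_{i=1}^nh_i$ of traceless Hermitian one-party operators. A vector is \emph{critical} if every traceless one-party operator, on spectators too, has zero expectation in it.

(HM) Hilbert--Mumford: $K$ is null if and only if its range lies in the strictly positive spectral subspace of some local field. In particular, singular product operators are null.

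(KN) Kempf--Ness: a shortest vector in the closure of a $\tilde G$-orbit is critical, and two critical vectors on which all invariant polynomials agree differ by a local unitary. Hence $N(\phi)=\|\chi\|^2$ for every critical $\chi$ in the closure of $\tilde G\phi$.

A single input will be optimal for all channels. Let $\Omega$ be the maximally entangled unit vector in $\HC\otimes\HC$. Encode the $i$th qudit of its second half into four spectators by
\[
C_i\ket j=d_i^{-1/2}\sum_{k\in\mathbb Z_{d_i}}\ket{k,k,k+j,k+j},
\]
and call the resulting state $\Psi$. This is a standard error-detecting code (see \cite{GW} for the link between codes and maximally entangled subspaces). By inspection, $C_i^\dagger hC_i=0$ for every traceless $h$ acting on one of the four qudits.

\begin{lemma}\label{lma1}
Let $K$ be any operator on $\HC$.
\begin{enumerate}
\item[i)] $N(K\Psi)=\inf_{g\in G}\|gK\Psi\|^2$.
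\item[ii)] If all $\tilde G$-invariant polynomials agree at $K\Psi$ and $c\Psi$, then $K$ is admissible and $\Delta(K)=|c|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ have least Hilbert--Schmidt norm in the closure of $GK$. Differentiating $\|e^{tH}L\|_2^2$ at $t=0$ shows that all local fields have zero expectation in $L\Psi$. The code gives the same for traceless operators on a spectator. So $L\Psi$ is critical, and (KN) proves i).

For ii), $c\Psi$ is also critical, so $L\Psi=cU\Psi$ for a local unitary $U$. If $c=0$, then $L=0$ and $K$ is null. Let $c\neq0$. Tracing out the spectators gives $LL^\dagger=|c|^2I$, so $\Delta(K)=\Delta(L)=|c|^2$ and $K$ is invertible. The vector $U\Psi$ is a product over the $n$ blocks formed by a party and its four spectators. Applying $\bigotimes_iC_i^\dagger$ shows that $L$ is a product operator. If $g_kK\to L$ with $g_k\in G$, then $g_k\to LK^{-1}$. Limits of products are products, so $LK^{-1}$ is an invertible product, and $K$ is a product too.
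\end{proof}

We can now state our main result.

\begin{theorem}[Optimal evolution law]\label{thm1}
For every CP map $\Lambda$ on $\HC$,
\begin{equation}\label{main}
\sup\frac{E(\Lambda(\rho))}{E(\rho)}=\RC(\Lambda),
\end{equation}
where the supremum is over all spectators, all SL-invariant measures and all inputs with $E(\rho)>0$. It is unchanged if the input is fixed to be $\Psi$. When $\RC(\Lambda)$ is finite, the infimum defining it is attained.
\end{theorem}
\begin{proof}
Convexity and \eqref{law} give ``$\leqslant$''. For the converse let $\eta$ be the supremum with input $\Psi$. We may assume $\eta<\infty$. Let $f_1,\dots,f_r$ be homogeneous generators of the $\tilde G$-invariant polynomials, of degrees $k_a\geqslant1$. For $s>0$ define
\[
E_s(\phi)=\min_{c\in\CC}\Big\{|c|^2+s\sum_a|f_a(\phi)-f_a(c\Psi)|^{2/k_a}\Big\}.
\]
This function is invariant, homogeneous and bounded on unit vectors. Taking $c=1$ gives $E_s(\Psi)\leqslant1$. Also $E_s(\Psi)>0$, since by (KN) some $f_a(\Psi)$ is nonzero. Therefore $E_s(\Lambda(\dya\Psi))\leqslant\eta$.

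The operator $\Lambda(\dya\Psi)$ is an isometric image of the Choi matrix. Its ensembles are thus the families $\{K_m\Psi\}$ with $\{K_m\}$ a Kraus representation of $\Lambda$. By Carath\'eodory's theorem we can choose one with $D^4+1$ members and
\[
\sum_mE_s(K_m^{(s)}\Psi)\leqslant\eta+1/s .
\]
Let $c_m^{(s)}$ be the minimizers in the definition of $E_s$. All $K_m^{(s)}$ and $c_m^{(s)}$ stay bounded, so they converge along a sequence $s\to\infty$, to limits $K_m$ and $c_m$. The $K_m$ represent $\Lambda$, we have $\sum_m|c_m|^2\leqslant\eta$, and $f_a(K_m\Psi)=f_a(c_m\Psi)$ for all $a,m$. By Lemma~\ref{lma1} the $K_m$ are admissible and $\sum_m\Delta(K_m)\leqslant\eta$.
\end{proof}

The theorem also gives the exact scope of the averaged law of \cite{GG}.

\begin{corollary}\label{corl1}
Allow spectators. For a measurement $\{K_m\}$, the ratio $\sum_mE(K_m\rho K_m^\dagger)/E(\rho)$ is independent of $E$ and $\rho$ if all $K_m$ are admissible, and is unbounded otherwise. A channel increases no SL-invariant measure if and only if it has an admissible Kraus representation.
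\end{corollary}
\begin{proof}
The first claim follows from \eqref{law} and from Theorem~\ref{thm1} applied to each map $K_m(\cdot)K_m^\dagger$. For the second, Minkowski's determinant inequality gives $\sum_m\Delta(K_m)\leqslant1$ whenever $\sum_mK_m^\dagger K_m=I$. So a channel has either $\RC\leqslant1$ or $\RC=\infty$.
\end{proof}

This class is strictly larger than the separable operations. It contains a Bell measurement whose outcome is written in the computational basis of the two qubits.

\textit{Independent qubit noise.}
The determinant is a quadratic form on $2\times2$ matrices. By Takagi's factorization, a qubit channel $\Phi$ therefore has Kraus operators $A_0,\dots,A_3$, the nonzero ones linearly independent, such that
\begin{equation}\label{takagi}
\det\sum_jc_jA_j=\sum_j\lambda_jc_j^2,\qquad\lambda_0\geqslant\dots\geqslant\lambda_3\geqslant0 .
\end{equation}
The $\lambda_j$ are Wootters' numbers of the Choi state, and $\FC(\Phi)=[\lambda_0-\lambda_1-\lambda_2-\lambda_3]_+$ \cite{Wootters,Gour}.

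Call $\Phi$ \emph{balanced} if $0<\lambda_1\leqslant\lambda_2+\lambda_3$. This class has nonempty interior. It contains the depolarizing channel $\DC_p$ for $0<p\leqslant3/4$, which has $\lambda=(1-p,p/3,p/3,p/3)$. It also contains amplitude damping at any positive temperature, where $\lambda_1=\lambda_2=\sqrt{bc}/2$ in terms of the two flip probabilities $b$ and $c$.

Our lower bounds rest on the following inequality.

\begin{lemma}\label{lma2}
Let $\psi$ be a unit vector and $\Pi$ a projector such that $\|(I-\Pi)\tanh(H)\psi\|\leqslant\epsilon$ for every local field $H$. Then for all $\phi$,
\[
\inf_{g\in G}\|g\phi\|^2\geqslant|\langle\psi|\phi\rangle|^2-\|\Pi\phi\|^2-2\epsilon\|\phi\|^2 .
\]
\end{lemma}
\begin{proof}
By polar decomposition it suffices to take $g=e^{-H}$. The identity $I=\tanh H+\sech(H)e^{-H}$ gives
\begin{align*}
|\langle\psi|\phi\rangle|\leqslant{}&\|\tanh(H)\psi\|\,\|\Pi\phi\|\\
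&+\|\sech(H)\psi\|\,\|g\phi\|+\epsilon\|\phi\| .
\end{align*}
Since $\tanh^2+\sech^2=1$, Cauchy--Schwarz yields $a\leqslant b+\epsilon\|\phi\|$, where $a=|\langle\psi|\phi\rangle|$ and $b=(\|\Pi\phi\|^2+\|g\phi\|^2)^{1/2}$. Finally $a^2-b^2\leqslant2a(a-b)\leqslant2\epsilon\|\phi\|^2$.
\end{proof}

For qubits, $H=\sum_it_is_i$ with real $t_i$ and traceless Hermitian involutions $s_i$. As $\tanh$ is odd, $\tanh H$ is a linear combination of Pauli strings of odd weight.

\begin{theorem}\label{thm2}
Let $\Lambda=\bigotimes_{i=1}^n\Phi_i$ with balanced qubit channels $\Phi_i$. Put $\kappa=\prod_i\lambda_0^{(i)}$, $x_i=(\lambda_1^{(i)}+\lambda_2^{(i)}+\lambda_3^{(i)})/\lambda_0^{(i)}$, and $x_S=\prod_{i\in S}x_i$ for $S\subseteq\{1,\dots,n\}$. Then
\begin{align}
\RC(\Lambda)&=\kappa\Big[1-\sum_{|S|\ \mathrm{odd}}x_S\Big]_+,\label{Rform}\\
\FC(\Lambda)&=\kappa\Big[1-\sum_ix_i\Big]_+ .\label{Fform}
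\end{align}
The supremum in \eqref{main} is attained by $E=N$ on a state in $G\Psi$.
\end{theorem}

For $\DC_p^{\otimes n}$, formula \eqref{Rform} is \eqref{dep}. Whenever $\FC(\Lambda)>0$, the product bound $\FC(\Lambda)\leqslant\prod_i\FC(\Phi_i)$ of \cite{GG} is strict for $n\geqslant2$, and $\RC(\Lambda)<\FC(\Lambda)$ for $n\geqslant3$.

\begin{proof}
\emph{Reduction to Pauli noise.} For one channel let $B_j=A_jA_0^{-1}$, $j=1,2,3$. By \eqref{takagi} and Cayley--Hamilton, the $B_j$ are traceless, they anticommute, and $B_j^2=-(\lambda_j/\lambda_0)I$. Balance forces $\lambda_2>0$, so a similarity takes them to $\pm\mathrm i\sqrt{\lambda_j/\lambda_0}\,\sigma_j$. Both $\RC$ and $\FC$ are homogeneous and are unchanged by elements of $G$ applied before or after the map. Dropping the factor $\kappa$, we may thus take
\[
\Lambda=\bigotimes_i(\id+x_i\EC_i)=\sum_Sx_S\EC_S .
\]
Here $\EC_S=\bigotimes_{i\in S}\EC_i$, and the channel $\EC_i$ applies $\sigma_j$ with probability $q^{(i)}_j$, $j=1,2,3$. Balance means $q_j^{(i)}\leqslant1/2$.

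\emph{Upper bounds.} The channel $\EC_i$ has the singular Kraus operators $(1-2q_l^{(i)})^{1/2}(\sigma_j\pm\mathrm i\sigma_k)/2$, with $(j,k,l)$ running over the cyclic permutations of $(1,2,3)$. So $\FC(\EC_S)=0$ for $S\neq\emptyset$.

For a set $T$ of odd size, expand the majority function of variables $z_i=\pm1$ as
\[
m_T(z)=\sgn\sum_{i\in T}z_i=\sum_{S\subseteq T}\hat m_T(S)\prod_{i\in S}z_i .
\]
Only odd $S$ occur, and $\sum_S\hat m_T(S)^2=1$. Draw the $s_i$ independently, each of $\pm\sigma_j$ having probability $q_j^{(i)}/2$. The operator $K=I+m_T(s)$ is twice the projector onto the positive subspace of $\sum_{i\in T}s_i$, so it is null. Averaging $K(\cdot)K^\dagger$ over the $s_i$ removes all cross terms and gives
\[
\MC_T=\id+\sum_{S\subseteq T}\hat m_T(S)^2\EC_S,\qquad\RC(\MC_T)=0 .
\]
For $T=\{i\}$ the operators $K$ are products, so $\FC(\id+\EC_i)=0$.

Let $x=\sum_ix_i$. Subtracting $\min(1,1/x)\sum_ix_i\MC_{\{i\}}$ from $\Lambda$ leaves $[1-x]_+\,\id$ plus a nonnegative combination of the $\EC_S$ with $S\ne\emptyset$. This proves ``$\leqslant$'' in \eqref{Fform}, and in \eqref{Rform} if $x\geqslant1$.

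Let $x<1$. We claim that there are $a_T\geqslant0$, indexed by the odd sets, with
\begin{equation}\label{tri}
\sum_{T\supseteq S}a_T\,\hat m_T(S)^2=x_S\quad\text{for all odd }S .
\end{equation}
For $i\in S$, the coefficient $\hat m_T(S)$ is the mean of $\prod_{j\in S\setminus i}z_j$ times the indicator of the event $\sum_{j\in T\setminus i}z_j=0$. For $S=T$ the product is constant on that event. Hence $\hat m_T(T)\ne0$ and $|\hat m_T(S)|\leqslant|\hat m_T(T)|$.

Solve the triangular system \eqref{tri} starting from the largest sets. If $0\leqslant a_T\hat m_T(T)^2\leqslant x_T$ for all odd $T\supsetneq S$, these sets contribute to \eqref{tri} at most
\[
\sum_{T\supsetneq S,\ |T|\ \mathrm{odd}}x_T\leqslant x_S(\cosh x-1)<x_S .
\]
So $0\leqslant a_S\hat m_S(S)^2\leqslant x_S$ as well, and the claim follows by induction.

Summing \eqref{tri} gives $\sum_Ta_T=y$, where $y=\sum_{|S|\,\mathrm{odd}}x_S$. Subtracting $\min(1,1/y)\sum_Ta_T\MC_T$ from $\Lambda$ now shows $\RC(\Lambda)\leqslant[1-y]_+$.

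\emph{Lower bounds.} The vectors $P\Psi$, for Pauli strings $P$ on $\HC$, are orthonormal. Let $\Pi$ project onto those of odd weight. Lemma~\ref{lma2} applies with $\psi=\Psi$ and $\epsilon=0$. Use Lemma~\ref{lma1}\,i) and sum over any ensemble of $\tau=\Lambda(\dya\Psi)$ to get
\[
N(\tau)\geqslant\langle\Psi|\tau|\Psi\rangle-\Tr\Pi\tau=1-y .
\]
Since $N(\Psi)=1$, this proves \eqref{Rform} and the attainment.

For a product $K=\bigotimes_iK_i$ write $K_i=k_0I+\sum_{j\geqslant1}k_j\sigma_j$, and put $\alpha_i=|k_0|^2$, $\beta_i=\sum_{j\geqslant1}|k_j|^2$. Then
\[
\Delta(K)\geqslant\prod_i[\alpha_i-\beta_i]_+\geqslant\prod_i\alpha_i-\sum_i\beta_i\prod_{j\neq i}\alpha_j .
\]
The last step is trivial if some $\beta_i\geqslant\alpha_i$, and otherwise follows from $\prod_i(1-u_i)\geqslant1-\sum_iu_i$ for $u_i\in[0,1]$. The right side is the squared modulus of the weight-zero Pauli coefficient of $K$ minus those of weight one. Its sum over any Kraus representation of $\Lambda$ is $1-x$. This proves \eqref{Fform}.
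\end{proof}

For large $n$, neither spectators nor a special input are needed.

\begin{theorem}\label{thm3}
Let $\psi$ be a Haar-random state of $n$ qubits. As $n\to\infty$, the difference between $N(\DC_p^{\otimes n}(\dya\psi))$ and \eqref{dep} tends to zero in probability, uniformly in $p\in[0,3/4]$. For $p=t/n$ the limit is $e^{-t}[1-\sinh t]_+$.
\end{theorem}
\begin{proof}
The upper bound follows from Theorems~\ref{thm1} and~\ref{thm2} and $N(\psi)\leqslant1$.

For the lower bound fix an integer $m\geqslant2$ and put $\epsilon^2=6/\sqrt m$. Consider the $\pm1$-valued threshold functions $f(z)=\sgn(\sum_it_iz_i-\theta)$. There are $2^{O(n^2)}$ of them \cite{ODonnell}. Peres' theorem \cite{Peres} states that for $\delta\leqslant1/2$ their noise sensitivity obeys
\[
\tfrac12\sum_S\big(1-(1-2\delta)^{|S|}\big)\hat f(S)^2\leqslant2\sqrt\delta .
\]
With $\delta=1/m$ it shows that the part $f_{>m}$ of degree above $m$ has mean square at most $5/\sqrt m$.

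By L\'evy's lemma \cite{Ledoux}, a fixed observable $A$ satisfies
\begin{equation}\label{levy}
|\langle\psi|A|\psi\rangle-2^{-n}\Tr A|\leqslant2^{-n/3}\|A\|
\end{equation}
except with probability $O(e^{-c2^{n/3}})$. So with probability tending to one, \eqref{levy} holds for any prescribed $e^{O(n^2)}$ observables at once. We take all Pauli strings and all operators $f_{>m}(s)^2$, where $s_i=u_i\sigma_3u_i^\dagger$ and each $u_i$ lies in an $n^{-m-2}$-net of $SU(2)$. These last operators have norm $O(n^m)$, so passing from the net to arbitrary $u_i$ changes them by $O(1/n)$. For large $n$ we obtain $\|f_{>m}(s)\psi\|\leqslant\epsilon$ for all $f$ and all $s_i$.

Now
\[
\tanh a=\int\sgn(a-\theta)\,\frac{d\theta}{2\cosh^2\theta},
\]
so $\tanh(\sum_it_iz_i)$ is an average of threshold functions. Lemma~\ref{lma2} therefore applies to the projector $\Pi$ onto the span of the $Q\psi$, with $Q$ a Pauli string of odd weight at most $m$. For $\tau=\DC_p^{\otimes n}(\dya\psi)$ it gives
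\[
N(\tau)\geqslant(1-p)^n-\Tr\Pi\tau-2\epsilon .
\]
There are $O(n^m)$ vectors $Q\psi$. By \eqref{levy}, their Gram matrix tends to $I$ in norm, and each has overlap at most $2^{-n/3}$ with $P\psi$ for every string $P$ of even weight. Thus $\|\Pi P\psi\|\to0$ uniformly over such $P$. It follows that $\Tr\Pi\tau$ is at most the probability of an odd number of errors plus $o(1)$, uniformly in $p$. Since $m$ was arbitrary, the theorem follows.
\end{proof}

\textit{Entanglement annihilation.}
Local channels can destroy all entanglement without being entanglement breaking \cite{MZ}. We now ask which channels $\Phi$ on $\CC^d$ have $\RC(\Phi^{\otimes n})=0$ for large $n$.

Let $V$ be the span of the Kraus operators $A_m$ of $\Phi$. For a sesquilinear form $w$ on $V$ write $w(A)=w(A,A)$. Its \emph{mean} $\langle w\rangle=\sum_mw(A_m)$ does not depend on the Kraus representation.

\begin{definition}\label{dfn3}
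$\Phi$ is \emph{persistent} if $\det|_V$ is a nonzero multiple of $\prod_{a=1}^r\ell_a^{m_a}$, with pairwise non-proportional nonzero linear forms $\ell_a$ and all $m_a\geqslant1$, and one of the following holds:
\begin{enumerate}
\item[a)] $r=1$;
\item[b)] $r=2$ and $\langle\ell_1\bar\ell_2\rangle\neq0$;
\item[c)] $r\geqslant3$; the $\ell_a$ can be scaled to be real combinations of $\ell_1,\ell_2$ with $\langle\Imag\ell_1\bar\ell_2\rangle\neq0$; and $\ell_1,\ell_2$ vanish on every $A\in V$ of rank less than $d/2$.
\end{enumerate}
\end{definition}

The next lemma shares one error-free term among $n$ one-error terms. Contreras-Tejada, Palazuelos and de~Vicente \cite{CPV} used this device for biseparability of networks of isotropic states.

\begin{lemma}\label{lma3}
Let $\Theta$ be a CP map and $Y$ a subset of its Kraus span, closed under scaling. Suppose that every Hermitian form vanishing on $Y$ has mean zero. Then for large $n$, $\Theta^{\otimes n}$ has a Kraus representation by $n$-fold tensor products, each with a factor in $Y$.
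\end{lemma}
\begin{proof}
By linear duality for Choi matrices, $\Theta=\AC-\BC$ with CP maps $\AC,\BC$ whose Kraus operators lie in $Y$. The Choi matrix of $\Theta$ is positive definite on the Kraus span, so $\Gamma=\Theta-\epsilon\BC$ is CP for some $\epsilon>0$. Expand $(\Gamma+\epsilon\BC)^{\otimes n}$. The terms with two or more factors $\BC$ have the required form. The others add up to
\[
\sum_i\Gamma^{\otimes(i-1)}\otimes(\Gamma/n+\epsilon\BC)\otimes\Gamma^{\otimes(n-i)} .
\]
The middle factor equals $[\AC+(n\epsilon-1-\epsilon)\BC]/n$, which has Kraus operators in $Y$ once $n\geqslant1+1/\epsilon$.
\end{proof}

\begin{theorem}\label{thm4}
If $\Phi$ is persistent, there is $c>0$ with $\RC(\Phi^{\otimes n})\geqslant c^n$ for all $n$. Otherwise $\RC(\Phi^{\otimes n})=0$ for all large $n$.
\end{theorem}
\begin{proof}
\emph{Annihilation.} Let $\Phi$ not be persistent, and let $\WC$ be the real space of Hermitian forms that vanish on the singular elements of $V$. If they all have mean zero, Lemma~\ref{lma3} gives $\FC(\Phi^{\otimes n})=0$ for large $n$. So suppose $w\in\WC$ has $\langle w\rangle\neq0$.

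Then $\det|_V$ is not identically zero. Let $X$ be an irreducible component of its zero set. The function $w(A,B)$ is holomorphic in one argument, antiholomorphic in the other, and zero for $A=B\in X$. Expanding at a smooth point and using irreducibility shows that it vanishes on $X\times X$, hence on the span of $X$. As $w\neq0$ and $X$ has codimension one, $X$ is a hyperplane. So $\det|_V$ is a product of powers of linear forms $\ell_a$.

Writing $w$ in coordinates that include $\ell_1$ and $\ell_a$, we see that vanishing on both kernels means $w=\Imag\ell_1\bar\ell_a$ after rescaling $\ell_a$. Do this for each $a\geqslant2$. Then $(\ell_a-\ell_2)/\ell_1$ is real valued, hence a real constant. If $r\geqslant3$, vanishing on $\ker\ell_3$ also fixes the phase of $\ell_2$ up to sign, so $\WC=\mathbb Rw$.

Since $\Phi$ is not persistent, we must have $r\geqslant3$, and the rank condition in c) must fail. So there are $A,B\in V$ with $A$ of rank $k<d/2$ and $w(A,B)\neq0$. Put
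\[
K=A\otimes B+B\otimes A .
\]
Let $P$ project onto the range of $A$ and let $h=dP-kI$. The range of $K$ lies in the spectral subspace where $h\otimes I+I\otimes h\geqslant d-2k>0$, so $K$ is null. Also $w^{\otimes2}(K)=2|w(A,B)|^2\neq0$.

A Hermitian form on $V\otimes V$ that vanishes on all singular products lies in $\WC\otimes\WC=\mathbb Rw^{\otimes2}$. Hence only the zero form vanishes on all null elements of $V\otimes V$. Apply Lemma~\ref{lma3} to $\Theta=\Phi^{\otimes2}$. A tensor product with a null factor is null, so $\RC(\Phi^{\otimes n})=0$ for all large $n$, even or odd.

\emph{Persistence.} In cases a), b), c) take $w=|\ell_1|^2$, $\ell_1\bar\ell_2$, $\Imag\ell_1\bar\ell_2$ respectively, so that $\langle w\rangle\ne0$. We claim that
\begin{equation}\label{vanish}
w^{\otimes n}(K)=0\quad\text{for every null }K\in V^{\otimes n}.
\end{equation}
Choose a local field for $K$ by (HM). At site $i$ let $h_i$ have eigenvalues $e_1\leqslant\dots\leqslant e_d$ and orthonormal eigenvectors $v_1,\dots,v_d$. Let $U_j\subseteq V^*$ be spanned by the forms $A\mapsto\langle v_k|A|u\rangle$ with $k\leqslant j$ and $u\in\CC^d$, so $U_d=V^*$. Define $\nu_i(\ell)=e_j$, where $j$ is least with $\ell\in U_j$. The condition on the range of $K$ implies
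\begin{equation}\label{level}
\sum_i\nu_i(\ell^{(i)})\leqslant0\ \Longrightarrow\ \Big(\bigotimes_i\ell^{(i)}\Big)(K)=0 .
\end{equation}
Matrices in the annihilator $U_j^\perp\subseteq V$ have corank at least $j$. In particular the subspace $U_1^\perp$ is covered by the hyperplanes $\ker\ell_a$, so it lies in one of them. For this $a=a_i$ we have $\nu_i(\ell_a)=e_1\leqslant0$. This proves \eqref{vanish} in case a).

In the other cases pick $b=b_i\neq a$, and let $j$ be least with $\ell_b\in U_j$. If $j>1$, there is $A\in U_{j-1}^\perp$ with $\ell_a(A)=0\neq\ell_b(A)$. Its corank is at least $j-1$.

In case b), take $B\in V$ with $\ell_a(B)\neq0$. Then $\det(A+tB)$ vanishes at $t=0$ to order exactly $m_a$, and this order is at least the corank of $A$. So $j\leqslant m_a+1$, and
\[
m_1\nu_i(\ell_1)+m_2\nu_i(\ell_2)\leqslant m_ae_1+(d-m_a)e_{m_a+1}\leqslant0,
\]
because the $e_j$ sum to zero. Summing over $i$ and using \eqref{level}, either $\ell_1^{\otimes n}(K)=0$ or $\ell_2^{\otimes n}(K)=0$. This is \eqref{vanish}.

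In case c), the rank condition gives $j\leqslant k+1$ with $k=\lfloor d/2\rfloor$. Since
\[
\tfrac d2(e_1+e_{k+1})\leqslant ke_1+(d-k)e_{k+1}\leqslant0,
\]
we get $\nu_i(\ell_{a_i})+\nu_i(\ell_{b_i})\leqslant0$. At site $i$ write $w$ as a real multiple of $\Imag\ell_{a_i}\bar\ell_{b_i}$. Then $w^{\otimes n}(K)$ is a linear combination of terms $L(K)\overline{L'(K)}$, where $L$ and $L'$ are tensor products that between them use $\ell_{a_i}$ and $\ell_{b_i}$ once at each site. By \eqref{level}, one factor of each term vanishes. This completes the proof of \eqref{vanish}.

In all three cases $|w(A)|\leqslant\mathrm{const}\cdot|\ell_a(A)|\,\|A\|_2$ for every $a$. Taking a geometric mean gives $|w(A)|\leqslant C|\det A|^{1/d}\|A\|_2$. Together with \eqref{vanish}, every admissible $K\in V^{\otimes n}$ thus satisfies
\[
|w^{\otimes n}(K)|\leqslant C^n\Delta(K)^{1/2}\|K\|_2 .
\]
Sum over an optimal representation of $\Phi^{\otimes n}$, for which $\sum_m\|K_m\|_2^2=d^n$. Cauchy--Schwarz gives $\RC(\Phi^{\otimes n})\geqslant\big(|\langle w\rangle|^2/(C^2d)\big)^n$.
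\end{proof}

\begin{corollary}\label{corl2}
Let $\Phi$ be a qubit channel. If $\lambda_2=0$, then $\RC(\Phi^{\otimes n})=\FC(\Phi^{\otimes n})=(\lambda_0-\lambda_1)^n$ for all $n$. If $\lambda_2>0$, both vanish for large $n$.
\end{corollary}
\begin{proof}
If $\lambda_2>0$, the quadratic form \eqref{takagi} is irreducible, so $\WC=0$ and Lemma~\ref{lma3} applies. Let $\lambda_2=0$. The upper bound is $\FC(\Phi)^n$, and for the lower bound we may assume $\lambda_0>\lambda_1$. We have $\det|_V=\ell_+\ell_-$ with $\ell_\pm=\sqrt{\lambda_0}c_0\pm\mathrm i\sqrt{\lambda_1}c_1$. The form $w=\ell_+\bar\ell_-$ has $|w(A)|=|\det A|$ and mean $\lambda_0-\lambda_1$. By \eqref{vanish}, $|w^{\otimes n}(K)|=\Delta(K)$ for all admissible $K\in V^{\otimes n}$. Now sum over the Kraus operators.
\end{proof}

Dephasing and zero-temperature damping have $\lambda_2=0$, whereas any positive temperature leads to annihilation at finite $n$.

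In higher dimensions the ERF can miss annihilation altogether. Take $\Phi(\rho)=\frac34\rho+\frac14U\rho U^\dagger$ with $U=\mathrm{diag}(1,1,1,\mathrm i,-1)$. The form $w(c_0I+c_1U)=|c_0|^2-|c_1|^2$ has mean $1/2$ and vanishes on the singular elements of $V$. So $w^{\otimes n}$ vanishes on singular products, and $\FC(\Phi^{\otimes n})>0$ for all $n$. But $I-U$ has rank $2<5/2$, so $\Phi$ is not persistent and $\RC(\Phi^{\otimes n})=0$ for large $n$.

\textit{Conclusions and open questions.}
Theorem~\ref{thm1} replaces the bound of \cite{GG} by the optimal one and covers all channels. Corollary~\ref{corl1} gives the largest class of measurements for which the averaged law holds. For balanced qubit noise we computed both the optimal factor and the ERF, and under depolarizing noise almost every state follows the optimal curve, which reaches zero at $np\to\ln(1+\sqrt2)$. Theorem~\ref{thm4} decides from a single use of a channel whether its tensor powers annihilate all SL-invariant entanglement. This does not mean that the outputs are separable: the $W$ state also has $N=0$.

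Some questions remain. Our upper bounds hold with or without spectators, but apart from Theorem~\ref{thm3} the matching lower bounds use them, and the optimum without spectators can be smaller. We have not determined it in general. We also lack a closed form for qubit channels with $\lambda_1>\lambda_2+\lambda_3>0$, and for depolarizing noise on qudits, where a substitute for the majority construction is needed.

\end{document}
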